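# On the exact temperature dependence of the hopping thermopower

Claude

*Autonomous unpublished manuscript*

The thermopower of a random hopping network is derived from Kirchhoff's equations, with all bonds retained. For a wire with multiphonon hopping it is found in closed form at every temperature and for any bounded density of states. For two- and three-dimensional systems, with one-phonon or multiphonon rates, the "metallic" law and its first correction are obtained at high density of states, with a bound on the remainder. The results are compared with the two-term formulas used to describe experiments.

**1. Introduction.**

At low temperature the current in amorphous and doped semiconductors is carried by hops between localized states. Miller and Abrahams [1] reduced this problem to a random resistor network. Percolation theory [2] explains Mott's law for its conductivity, and rigorous results on that law are now available [3].

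The thermopower is less well understood. Zvyagin [4] and Overhof [5] averaged the site energy over the percolation cluster and obtained

$$\alpha=-\frac ke\,\xi\,\frac{\Delta^2}{kT\,\widetilde E}.\tag{1}$$

Here $\Delta=k(T_0T^d)^{1/(d+1)}$ is Mott's hopping energy in $d$ dimensions, $kT_0\propto1/N_0a^d$, $a$ is the localization radius, and $\xi$ is a number. The density of states $N(E)$ enters through its value $N_0$ and its logarithmic slope $1/\widetilde E$ at the Fermi level.

The same averaging was applied to small polarons [6] and to nanowires [7], where it predicts a thermopower independent of temperature. An energy-dependent localization radius was treated in [8] by means of a model spectral conductivity. In these theories the share of each state in the current is postulated.

Experiments often show a term linear in $T$ [9,10], which (1) lacks. Such a term appears in Whall's effective medium theory [11]. Parfenov and Shklyaruk [12] assumed a Gaussian probability for a state to take part in hopping and found

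$$\alpha\approx-\frac{k}{e\widetilde E}\left(\frac{\pi-2}{\pi}\frac{\Delta^2}{kT}+\frac{2\pi}{3}kT\right).\tag{2}$$

They proposed this formula for $T_0/T<10^6$.

The purpose of this work is to calculate the thermopower without any assumption about how the current is distributed. For a wire the result is formula (12). To our knowledge, it is the first exact expression for the variable-range hopping thermopower of a network with all pairs of sites connected. For $d=2,3$ the results are the expansions (31) and (33). The percolation limit $T\to0$ in $d=2,3$ is not solved here.

**2. Hopping network as a continuous conductor.**

Energies are measured from the Fermi level. The sites $(\mathbf r_i,E_i)$ form a Poisson process with bounded density $N(E)$. Up to a common factor, the conductance between two sites is

$$G_{ij}=\Lambda(E_i,E_j)\,e^{-2r_{ij}/a},\qquad \Lambda(E,E')=f(E)[1-f(E')]\,W(E'-E).\tag{3}$$

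Here $f$ is the Fermi function and $W(\varepsilon)$ is the rate of a hop that raises the energy by $\varepsilon$. Detailed balance makes $\Lambda$ symmetric.

For one-phonon hopping we take $W\propto\varepsilon/(e^{\varepsilon/kT}-1)$. For multiphonon (small-polaron) hopping we take the usual strong-coupling form $W\propto e^{-\varepsilon/2kT}$ [13], which gives

$$\Lambda=g(E)g(E'),\qquad g(E)=\frac1{2\cosh(E/2kT)}.\tag{4}$$

The currents $I_{ij}=G_{ij}(\psi_i-\psi_j)$ obey Kirchhoff's law $\sum_jI_{ij}=0$. Phonons are exchanged at the middle of a bond, so a hop transports the mean of the two site energies. By Kelvin's relation,

$$\alpha=-\frac{\Pi}{eT},\qquad \Pi=\frac{\big\langle\sum I_{ij}(x_j-x_i)(E_i+E_j)/2\big\rangle}{\big\langle\sum I_{ij}(x_j-x_i)\big\rangle}.\tag{5}$$

The sums are taken per unit volume of an infinite sample, and the brackets denote the disorder average. This is the bulk thermopower in a uniform temperature gradient; contact effects [14] are not considered. Below, lengths are in units of $a/2$, except where $a$ is written explicitly.

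Consider a wire with the rates (4), and put

$$u(y)=\sum_ig_ie^{-|y-x_i|},\qquad v(y)=\sum_ig_i\psi_ie^{-|y-x_i|}.\tag{6}$$

We admit all potentials for which $v$ converges absolutely. Kirchhoff's law at site $i$ then reads $v(x_i)=\psi_iu(x_i)$. Hence the continuous function $\psi(y)=v/u$ passes through all the site potentials.

Split the sums (6) into the contributions of sites to the left and to the right of $y$. Then $u=u_L+u_R$ and $u'=u_R-u_L$, and likewise for $v$. The total current through the section $y$ is

$$I=\sum_{x_i<y<x_j}I_{ij}=v_Lu_R-u_Lv_R=-\tfrac12u^2\psi'.\tag{7}$$

By Kirchhoff's law it does not depend on $y$. Therefore

$$\psi_i-\psi_j=2I\int_{x_i}^{x_j}\frac{dy}{u^2(y)}.\tag{8}$$

Conversely, (8) solves Kirchhoff's equations. To see this, define $\psi(y)$ by $\psi'=-2I/u^2$. Since $u''=u-2\sum g_i\delta(y-x_i)$, both $u\psi$ and $v$ satisfy

$$w''=w-2\sum_i g_i\psi_i\delta(y-x_i).$$

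They can differ only by a combination of $e^{\pm y}$. With probability one, the distance from $y$ to the nearest site in a fixed energy interval is $O(\ln|y|)$. Thus $u$, $1/u$, $\psi$ and $v$ grow at most as powers of $|y|$, and so $u\psi=v$.

The network, with all its loops, therefore has exactly the potentials of a continuous wire of local conductivity $u^2/2$. The devices behind this are classical: the matrix $e^{-|x_i-x_j|}$ is a Green's matrix [15], and $v=u\psi$ is the ground-state substitution.

**3. Thermopower of a wire.**

Insert (8) into (5) and interchange the sum over bonds with the integral over $y$. The denominator equals $I$, and translation invariance gives

$$\Pi=\Big\langle\frac1{u^2(0)}\sum_{x_i<0<x_j}g_ig_je^{-|x_i|-|x_j|}\,(|x_i|+|x_j|)(E_i+E_j)\Big\rangle.\tag{9}$$

For a function $h(E)$ define

$$\Psi_h(s)=a\int N(E)\,h(E)\,\mathrm{Ein}\big(sg(E)\big)\,dE,\qquad \mathrm{Ein}(y)=\int_0^y\frac{1-e^{-t}}t\,dt,\tag{10}$$

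and write $\Psi=\Psi_1$. For Poisson sites, $\langle e^{-su(0)}\rangle=e^{-\Psi(s)}$.

We use $u^{-2}=\int_0^\infty se^{-su}ds$ and Mecke's formula [16]. The latter says that the mean of a sum over distinct sites is an integral over their coordinates, with these sites added to an independent configuration. The coordinate integrals are

$$\int_0^\infty ge^{-x}e^{-sge^{-x}}dx=\frac{1-e^{-sg}}s,\qquad \int_0^\infty x\,ge^{-x}e^{-sge^{-x}}dx=\frac{\mathrm{Ein}(sg)}s.\tag{11}$$

Integrated with the weight $(a/2)Nh\,dE$, they give $\Psi_h'/2$ and $\Psi_h/2s$. The four products in (9) then add up to

$$\Pi=\frac12\int_0^\infty e^{-\Psi}\,(\Psi_E\Psi'+\Psi\Psi_E')\,ds.$$

At large $s$ we have $\Psi\ge c\ln s$ with $c>0$, while $\Psi_{|E|}$ grows at most as a power of $\ln s$. So the integral converges absolutely, and its first term can be integrated by parts. We obtain

$$\boxed{\ \alpha=-\frac1{2eT}\int_0^\infty\big[1+\Psi(s)\big]\,e^{-\Psi(s)}\,\Psi_E'(s)\,ds.\ }\tag{12}$$

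This holds at every temperature and for every bounded $N(E)$.

Formula (12) says that $\Pi$ is the average of $\Psi_E'/\Psi'$ over the distribution $\frac12(1+\Psi)e^{-\Psi}d\Psi$. The moments of this distribution are $\frac12(l+2)\Gamma(l+1)$; in particular, its mean is $3/2$. Since $g$ is even, $\alpha$ is strictly linear in the odd part of $N(E)$.

*Low temperature.* Let $N(E)=N_n|E|^n[1+E/\widetilde E+o(E)]$ near the Fermi level, where $n>0$ describes a soft gap. Put

$$\Delta_n=\left[\frac{(n+1)(n+2)kT}{aN_n}\right]^{1/(n+2)},\qquad s=e^{t\Delta_n/2kT}.$$

As $T\to0$, the factor $1-e^{-sg}$ tends to the indicator of $|E|<t\Delta_n$. Hence, for $t>0$,

$$\Psi\to t^{n+2},\qquad \frac{\Psi_E'}{\Psi'}\simeq\frac{n+1}{n+3}\,\frac{t^2\Delta_n^2}{\widetilde E}.$$

The limit may be taken under the integral. Indeed, $1-e^{-sg}\le\min(1,e^{(t\Delta_n-|E|)/2kT})$, and the odd part of $N$ is at most $C|E|^{n+1}$. So $\Delta_n^{-2}|d\Psi_E/dt|$ is bounded by $Ce^t$ for $t<0$ and by $C(1+t)^{n+3}$ for $t>0$. Also $\Psi$ is convex in $t$, so it exceeds $ct$ for $t\ge1$. The result is

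$$\alpha\simeq-\frac{n+1}{n+2}\,\Gamma\!\left(\frac{n+4}{n+2}\right)\frac{\Delta_n^2}{eT\widetilde E}.\tag{13}$$

An asymmetric gap thus gives a thermopower that grows as $T^{-n/(n+2)}$. Without a gap,

$$\alpha(T\to0)=-\frac ke\,\frac1{N_0a\widetilde E}.\tag{14}$$

*Slowly varying density of states.* Let $N=N_0(1+E/\widetilde E)$ in a band much wider than $kT$ and $\Delta_0$. In the limit of a wide band, (12) becomes

$$\alpha=-\frac ke\,\frac{kT}{\widetilde E}\,F(\theta),\qquad\theta=N_0akT.\tag{15}$$

Here $F$ is the average of $M(s)$ at $\Psi=2\theta\phi(s)$, where, with $\zeta=E/2kT$,

$$\phi(s)=\int_{-\infty}^\infty\mathrm{Ein}(sg)\,d\zeta,\qquad M(s)=\frac{\int4\zeta^2(1-e^{-sg})\,d\zeta}{\int(1-e^{-sg})\,d\zeta}.\tag{16}$$

For $s'>s$ the ratio $(1-e^{-s'g})/(1-e^{-sg})$ increases with $|\zeta|$. So $M$ increases with $s$, and $F$ decreases with $\theta$.

At small $s$ we use the integrals of $g$, $g^2$, $4\zeta^2g$ and $4\zeta^2g^2$ over $\zeta$. They equal $\pi/2$, $1/2$, $\pi^3/2$ and $\pi^2/6$. Hence $\phi=\pi s/2+O(s^2)$ and $M=\pi^2+\pi s/3+O(s^2)$.

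At large $s$, introduce a random variable $X$ with density $e^{-X}$. Put $Z=\operatorname{arcosh}(s/2X)$ for $X<s/2$, and $Z=0$ otherwise. Then $1-e^{-sg}$ is the probability that $|\zeta|<Z$. With a bar denoting the average over $X$,

$$M=\frac43\,\frac{\overline{Z^3}}{\overline Z},\qquad \phi=2\,\overline{\int_0^Z\zeta\tanh\zeta\,d\zeta}.$$

Up to corrections decaying as a power of $s$, we may put $Z=\ln s-\ln X$. This variable has mean $\tau=\ln s+\gamma_E$ and variance $\pi^2/6$, where $\gamma_E$ is Euler's constant. Since $\int_0^\infty\zeta(1-\tanh\zeta)\,d\zeta=\pi^2/24$, we find

$$\phi=\tau^2+\frac{\pi^2}{12}+O(1/\tau),\qquad M=\frac43\Big(\tau^2+\frac{\pi^2}2\Big)+O(1/\tau).$$

Eliminating $s$ in each limit gives two estimates. By continuity, each holds for all $\phi>0$:

$$M=\tfrac43\phi+\tfrac{5\pi^2}9+O(\phi^{-1/2}),\qquad M=\pi^2+\tfrac23\phi+O(\phi^2).\tag{17}$$

The mean of $\phi$ is $3/(4\theta)$. Averaging (17), we obtain

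$$\alpha=-\frac k{e\widetilde E}\left[\frac1{N_0a}+\frac{5\pi^2}9\,kT\,\big(1+O(\theta^{1/2})\big)\right],\qquad\theta\ll1,\tag{18}$$

$$\alpha=-\frac k{e\widetilde E}\left[\frac1{2N_0a}+\pi^2kT\,\big(1+O(\theta^{-2})\big)\right],\qquad\theta\gg1.\tag{19}$$

*Nearest-neighbor hopping.* Let the band have finite width, concentration $N_D$ and mean energy $E_D$, and let $N_Da\to0$ at fixed $T$. Apply (12) to $h=E-E_D$. Then $\Psi_h'$ is of order $N_Da$ and decays exponentially in $s$, and $(1+\Psi)e^{-\Psi}=1+O(\Psi^2)$. Since $\mathrm{Ein}(y)-\ln y$ tends to a constant,

$$\Pi=E_D+\frac a2\int N(E)(E-E_D)\ln g(E)\,dE+O\big((N_Da)^3\big).\tag{20}$$

**4. Thermopower in two and three dimensions.**

In this section $d$ is arbitrary and the band has finite width. The function $\Lambda$ is any symmetric function lying between two positive constants on the band, so both rates of Section 2 are included. We fix $T$ and the normalized band shape $\nu(dE)$, and expand in the inverse of

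$$\lambda=(a/2)^d\int N\,dE.$$

Constants $C$ may depend on $d$, $T$, $\nu$ and $\Lambda$, but not on $\lambda$.

Write $z=(\mathbf r,E)$, $K(\mathbf r)=e^{-r}$ and $G=K\Lambda$. The measure $m=\lambda^{-1}\sum\delta_{z_i}$ has mean $m_0=d\mathbf r\,\nu(dE)$ and fluctuation $\delta m=m-m_0$. For antisymmetric functions on bonds, define the scalar product per unit volume

$$(A,B)=\frac12\Big\langle\iint G\,A\,B\;dm\,dm'\Big\rangle.\tag{21}$$

Let $\omega_h(z,z')=(x'-x)[h(E)+h(E')]/2$ and $\nabla\chi=\chi(z')-\chi(z)$. Let $Q$ be the orthogonal projector onto the closure of the set of $\nabla\chi$, where $\chi$ is a bounded, statistically homogeneous function on the sites.

In an infinite sample the bond voltages minimize the dissipation (see [3]), so they equal $(1-Q)\omega_1$. Then (5) becomes

$$\Pi=L_{E1}/L_{11},\qquad L_{hh'}=\big((1-Q)\omega_h,\,(1-Q)\omega_{h'}\big).\tag{22}$$

As is usual in homogenization theory, we construct an approximate potential and estimate its error.

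*The approximate potential.* Put $\mathcal A\varphi=-\int G\,\nabla\varphi\,dm_0'$, and define

$$\varphi_h(z)=\int\kappa_h(z,w)\,d\delta m(w),\qquad \mathcal A\kappa_h(\cdot,w)=G\omega_h(\cdot,w).\tag{23}$$

In the Fourier representation,

$$\mathcal A_q=\hat K(0)\,\ell(E)-\hat K(q)\,\Lambda,\qquad \hat K(q)=\hat K(0)(1+q^2)^{-(d+1)/2}.$$

Here $\Lambda$ acts as an integral operator with the measure $\nu$, and $\ell(E)=\int\Lambda\,d\nu'$. The source in (23) is $-i(\partial\hat K/\partial q_x)\Lambda_h$, where $\Lambda_h=\Lambda\,[h(E)+h(E')]/2$.

The operator $\Lambda/\ell$ is an average with a kernel bounded from below. It does not increase the maximum of a function, and it reduces the oscillation by a fixed factor. Therefore

$$|\hat\kappa_h|\le \frac{C|\hat K'(q)|}{\hat K(0)-\hat K(q)},\qquad \operatorname*{osc}_E\hat\kappa_h\le C|\hat K'(q)|.$$

It follows that the transform of $\kappa_h(z',w)-\kappa_h(z,w)$ with respect to the position of $w$ is at most

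$$C(1+|\mathbf r'-\mathbf r|)(1+q^2)^{-(d+1)/2}.\tag{24}$$

So this difference is bounded and square integrable in $w$, with both norms at most $C(1+|\mathbf r'-\mathbf r|)$. Only such differences occur below. Cutting off small $q$, truncating large values of $\varphi_h$, and then removing both cutoffs shows that $Q\nabla\varphi_h=\nabla\varphi_h$.

We shall need one fact about Poisson moments. The average of a product of $l$ factors $\delta m$ is a sum over the partitions of their arguments into groups of two or more coinciding points. A group of $j$ points carries the factor $\lambda^{1-j}$, so every term is $O(\lambda^{-l/2})$.

In our expressions all the resulting integrals converge. A group made only of arguments $w$ contains at least two factors $\nabla\kappa$, which are bounded and square integrable. In the other groups $\nabla\kappa$ is bounded by its maximum, and the integration is cut off by exponential weights.

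*The error.* We omit the index $h$. Since $\int G\omega\,dm_0'=0$, equation (23) shows that the violation of Kirchhoff's law is quadratic in $\delta m$:

$$R(z)=\int G(\omega+\nabla\varphi)\,dm'=\int G\,\nabla\varphi\;d\delta m'.\tag{25}$$

We shall prove that, for all sufficiently large $\lambda$ and every admissible $\chi$,

$$|(\omega+\nabla\varphi,\nabla\chi)|\le C\lambda^{-1}\|\nabla\chi\|.\tag{26}$$

Take $p(\mathbf r)\propto e^{-2r}$ with unit integral, and put $U(\mathbf y)=\int p(\mathbf y-\mathbf r)\,dm$. Let $\bar\chi(\mathbf y)$ and $V(\mathbf y)$ be the mean and the variance of $\chi$ with the weights $p\,dm/U$. Then

$$\langle U^2V\rangle\le C\|\nabla\chi\|^2,\qquad|\operatorname{grad}\bar\chi|\le2\sqrt V,\qquad\langle U^{-4}\rangle\le C.\tag{27}$$

The first inequality follows from $U^2V=\frac12\iint pp'(\nabla\chi)^2dm\,dm'$ and $p*p\le CK$. The second follows from $|\operatorname{grad}p|=2p$. For the third, write

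$$\langle U^{-4}\rangle=\frac16\int_0^\infty s^3\exp\Big[-\lambda\int(1-e^{-sp/\lambda})\,d\mathbf r\Big]ds.$$

The integrand decreases with $\lambda$ and is at most $s^{3-c\lambda}$ at large $s$.

Now split $\chi$ into the smooth part $\tilde\chi=p*\bar\chi$ and the rest. Summation by parts and translation invariance show that the rest contributes to the scalar product in (26) the amount $-\langle\int p\,R\,[\chi-\bar\chi(0)]\,dm\rangle$. By Hölder's inequality its modulus is at most

$$\langle U^2V\rangle^{1/2}\,\langle U^{-1}\rangle^{1/4}\,\Big\langle\int pR^4dm\Big\rangle^{1/4}\le C\lambda^{-1}\|\nabla\chi\|.\tag{28}$$

For the smooth part, consider the antisymmetric flow

$$G\,\big[\omega\,(dm\,dm'-d\delta m\,d\delta m')+\nabla\varphi\,dm_0\,dm_0'\big].$$

Its integral over $z'$ vanishes by (23). It therefore gives zero when paired with $\nabla\tilde\chi$, and we may subtract it from $G(\omega+\nabla\varphi)\,dm\,dm'$. Express $\nabla\tilde\chi$ as the integral of the gradient along the bond. The smooth part then contributes $\langle\operatorname{grad}\bar\chi(0)\cdot\mathbf S\rangle$, where

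$$\mathbf S=\frac12\iint\mathbf b\,G\,\big[\omega\,d\delta m\,d\delta m'+\nabla\varphi\,(dm\,dm'-dm_0\,dm_0')\big],$$

$$\mathbf b=(\mathbf r'-\mathbf r)\int_0^1p\big(\mathbf r+t(\mathbf r'-\mathbf r)\big)\,dt.$$

The weight $\mathbf bG$ decays exponentially in both $r$ and $r'$. Every term of $\mathbf S$ is at least quadratic in $\delta m$, so $\langle S^4\rangle=O(\lambda^{-4})$. By (27), the contribution is at most

$$2\langle U^2V\rangle^{1/2}\langle U^{-4}\rangle^{1/4}\langle S^4\rangle^{1/4}\le C\lambda^{-1}\|\nabla\chi\|.$$

Together with (28), this proves (26).

*The expansion.* Inequality (26) means that $\|Q(\omega_h+\nabla\varphi_h)\|\le C/\lambda$. Hence

$$L_{hh'}=(\omega_h+\nabla\varphi_h,\ \omega_{h'}+\nabla\varphi_{h'})+O(\lambda^{-2}).$$

Mecke's formula and (23) give

$$(\omega_h,\nabla\varphi_{h'})=-D_{hh'}/\lambda,\qquad(\nabla\varphi_h,\nabla\varphi_{h'})=D_{hh'}/\lambda+O(\lambda^{-2}),$$

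where

$$D_{hh'}=\int\frac{d^dq}{(2\pi)^d}\Big(\frac{\partial\hat K}{\partial q_x}\Big)^2\operatorname{Tr}\big(\Lambda_h\mathcal A_q^{-1}\Lambda_{h'}\big).\tag{29}$$

The remaining product does not depend on $\lambda$. In particular,

$$L^0_{h1}=(\omega_h,\omega_1)=\frac12\int x^2K\,d\mathbf r\iint\Lambda_h\,d\nu\,d\nu'.\tag{30}$$

So $L_{h1}=L^0_{h1}-D_{h1}/\lambda+O(\lambda^{-2})$, and

$$\boxed{\ \Pi=\Pi_0-\frac{D_{E1}-\Pi_0D_{11}}{\lambda L^0_{11}}+O(\lambda^{-2}),\qquad\Pi_0=\frac{L^0_{E1}}{L^0_{11}}.\ }\tag{31}$$

The term $\Pi_0$ is the familiar high-density approximation, in which the potential follows the applied field. The correction and the bound on the remainder are the new part of (31).

For multiphonon rates the correction is elementary, because

$$\mathcal A_q1=[\hat K(0)-\hat K(q)]\,g(E)\int g\,d\nu.$$

We find $\Pi_0=\int NgE\,dE\big/\int Ng\,dE$ and

$$\Pi=\Pi_0-J_d\Big(\frac2a\Big)^d\,\frac{\int Ng^2(E-\Pi_0)\,dE}{\big(\int Ng\,dE\big)^2}+O(\lambda^{-2}),\tag{32}$$

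$$J_d=\frac1{\int r^2K\,d\mathbf r}\int\frac{d^dq}{(2\pi)^d}\,\frac{\hat K'(q)^2}{\hat K(0)-\hat K(q)}.$$

Take a linear density of states in a band much wider than $kT$, and drop the exponentially small contributions of the band edges to the two coefficients. The integrals quoted after (16) give

$$\alpha=-\frac k{e\widetilde E}\left(\pi^2kT+\frac{c_d}{N_0a^d}\right)+O(\lambda^{-2}),\qquad c_d=\frac{2^{d+1}}3J_d.\tag{33}$$

The constants are

$$c_1=\frac4{3\pi}\int_{-\infty}^\infty\frac{dq}{(1+q^2)^3}=\frac12,$$

$$c_2=\frac2\pi\int_0^1\frac{y^5(1+y)\,dy}{1+y+y^2}=\frac{11}{15\pi}-\frac{\ln3}\pi+\frac1{3\sqrt3}\approx0.076,$$

$$c_3=\frac{32}{9\pi^2}\int_0^\infty\frac{q^2\,dq}{(1+q^2)^4(2+q^2)}=\frac{23-16\sqrt2}{9\pi}\approx0.013,$$

where $y=(1+q^2)^{-1/2}$ in $c_2$. The value of $c_1$ agrees with (19), which was derived independently.

For one-phonon rates, put $\varepsilon=E'-E$ and $\bar E=(E+E')/2$. Then $\Lambda\propto\varepsilon[f(E)-f(E')]/\sinh^2(\varepsilon/2kT)$. With this weight, the mean of $\bar E^2$ at fixed $\varepsilon$ is $\pi^2(kT)^2/3+\varepsilon^2/12$, and the mean of $\varepsilon^2$ is $4\pi^2(kT)^2/5$. To first order in $1/\widetilde E$, the quantity $\Pi_0$ is the mean of $2\bar E^2/\widetilde E$. The leading term of the thermopower in a wide band is therefore

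$$\alpha_0=-\frac{4\pi^2}5\,\frac ke\,\frac{kT}{\widetilde E}.\tag{34}$$

**5. Discussion.**

In a wire, $\Delta^2/kT$ does not depend on temperature. Formula (18) therefore confirms the two-term structure of (2) at low temperature, and (14) gives the exact height of a plateau of the kind predicted in [7].

The coefficient of $kT$, however, is $5\pi^2/9\approx5.5$ rather than $2\pi/3\approx2.1$. At high temperature it changes to $\pi^2$, while the constant term is halved. No sum of the two terms with fixed coefficients is exact, and the crossover is given by (15).

The resistance and the thermopower of a wire come from different parts of it. By (8), the resistivity is proportional to $\langle u^{-2}\rangle=\int se^{-\Psi}ds$. For $\theta\ll1$ this integral is dominated by rare empty regions, with $\Psi\sim1/\theta$. Since $\phi\simeq\tau^2$, it grows as $\exp(\varepsilon_a/kT)$ with $\varepsilon_a=1/(2N_0a)$, an activated law of the type found in [17,18]. The thermopower comes from typical regions, with $\Psi\sim1$.

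If the density of states varies slowly on the scale $\varepsilon_a$, the two are nevertheless related:

$$\alpha(T\to0)=-\frac ke\,\frac{2\varepsilon_a}{\widetilde E}.\tag{35}$$

At fixed $a$ this equals $(2k/e)\,d\varepsilon_a/d\mu$, where $\mu$ is the Fermi level. The relation could be tested in a long gated wire.

In two and three dimensions, $1/\lambda$ is proportional to $T_0$. At small $T_0$, formula (2) predicts a correction to the linear law of order $T_0^{2/3}$ for $d=2$ and $T_0^{1/2}$ for $d=3$. Formula (31) excludes such terms for all the rates considered, since the correction is $O(T_0)$.

The linear law itself arises without delocalized states. Its coefficient is $\pi^2$ for multiphonon hopping and $4\pi^2/5$ for the one-phonon rate used here. These values are 3 and 2.4 times the metallic coefficient $\pi^2/3$.

For $d=3$ the two terms of (33) become equal only at $N_0a^3kT\approx10^{-3}$. This suggests that the linear law extends well below $T_0$. It is only an indication, because the constant in the remainder has not been evaluated.

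The results have three limitations. Formula (12) is restricted to $d=1$ and the rates (4). The expansion (31) does not reach the limit $T\to0$, where (1) remains a heuristic estimate for $d=2,3$. As in the Miller–Abrahams model generally, Coulomb interaction, correlations of site occupations and the energy dependence of $a$ are neglected.

**6. Conclusion.**

A one-dimensional multiphonon hopping network is equivalent to a continuous conductor, and its thermopower is given by the integral (12) at all temperatures. This one formula covers variable-range hopping, a soft gap, nearest-neighbor hopping and the linear regime.

In any dimension, the thermopower at high density of states has an expansion with an explicit first correction and a controlled remainder. For multiphonon hopping in a wide band, it consists of a linear term and a temperature-independent term, both known in closed form.
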